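\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\BC{\mathbb{C}}
\newcommand\BR{\mathbb{R}}
\newcommand\BT{\mathbb{T}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\One{\mathbf{1}}
\newcommand\ee{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\de{\delta}
\newcommand\si{\sigma}
\newcommand\vep{\varepsilon}
\newcommand\bb{\langle\beta\rangle}

\begin{document}

\title{$L^p$ spectral multipliers on periodic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

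\begin{abstract}
We prove that a holomorphic function of a periodic Jacobi operator on a tree is bounded on $L^p$ if it has more than $\frac32\,|1/p-1/2|$ derivatives on the boundary of the $L^p$ spectrum. This order is sharp for every anisotropic nearest neighbour walk on a free group, so that the known description of multipliers by Fourier multipliers on the torus fails for all such walks. We replace it with a wave packet condition, which at nondegenerate boundary points is necessary and sufficient, up to an arbitrarily small loss of smoothness.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a finite connected graph, possibly with loops and multiple edges, in which every vertex has degree at least two and some vertex has degree at least three. Its universal cover is a tree $\cT$, on which we put the counting measure and choose a base point $o$. A \emph{periodic Jacobi operator} is an operator
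$$
Hf(x)=b_x\,f(x)+\sum_{y\sim x}a_{xy}\,f(y)
$$
whose coefficients $a_{xy}=a_{yx}>0$ and $b_x\in\BR$ are lifted from $\cG$. The adjacency operator and the Laplacian of $\cT$ are examples. If $\cG$ consists of $d\geq2$ loops at one vertex and $b=0$, then $\cT$ is the Cayley graph of the free group on generators $s_1,\dots,s_d$, and
$$
Hf(x)=\sum_{j=1}^d a_j\,\big[f(xs_j)+f(xs_j^{-1})\big].
$$
In this case we call $H$ a \emph{walk}. It is \emph{isotropic} if $a_1=\dots=a_d$, and \emph{anisotropic} otherwise.

Denote by $\si_p$ the spectrum of $H$ on $L^p(\cT)$. We ask which functions $m$, holomorphic in the interior of $\si_p$, give rise to operators $m(H)$ that are bounded on $L^p(\cT)$. By duality the answers for $p$ and for the conjugate index $p'$ are the same. Thus we assume throughout that $p$ is in $[1,2)$, and set $\de:=1/p-1/2$.

For isotropic walks $\si_p$ is bounded by an ellipse, and the problem is solved. M.~Cowling, S.~Meda and A.G.~Setti \cite{CMS}, refining the analogue of a theorem of J.L.~Clerc and E.M.~Stein \cite{CS}, showed that the boundary values of $m$ must be a Fourier multiplier of $L^p(\BZ)$. D.~Celotto, Meda and B.~Wr\'obel \cite{CMW} proved the converse. In particular, the critical order of H\"older regularity is $\de$.

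Less is known without radial symmetry. Resolvents and spectra were studied by K.~Aomoto \cite{A}, by A.~Fig\`a-Talamanca and T.~Steger \cite{FTS}, by F.~Kellil and G.~Rousseau \cite{KR}, and by N.~Avni, J.~Breuer and B.~Simon \cite{ABS}; the works \cite{FTS,KR} also deal with $L^p$ spectra. The general multiplier theorems for spaces of exponential growth \cite{T,MMV} require holomorphy in a region dictated by the volume growth, rather than by the $L^p$ spectrum. The sharp results of \cite{MSTV} on nonhomogeneous trees concern flow Laplacians, which have a differentiable functional calculus. We know of no sharp multiplier theorem for an anisotropic walk.

We need some notation to state our results. In Section~\ref{s: background} we show that, apart from finitely many \emph{singular} points, $\partial\si_p$ is an analytic curve disjoint from $\si_2$, whose points we call \emph{regular}. This curve has a natural parameter $t$, and carries an analytic family $\nu(t)$ of probability vectors on the oriented edges of $\cG$. A regular point is \emph{nondegenerate} if $\nu'(t)\neq0$. We denote by $\cH_p$ the algebra of functions that are bounded and holomorphic on the union of the interior of $\si_p$ and some neighbourhood of the singular points. A \emph{localisation} of $m$ at a regular point is the product of the boundary values of $m$ and a smooth cutoff function, equal to $1$ near that point and supported in a sufficiently short arc. We regard it as a function of $t$ on $\BT=\BR/2\pi\BZ$.

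For $F$ on $\BT$, write $F(t)=\sum_n\widehat F(n)\,\ee^{-int}$ and $[F]_p:=\|\widehat F\|_{L^p(\BZ)}$. The letters $L$ and $N$ always stand for elements of $\{1,4,16,\dots\}$. Fix $\psi$ in $C_c^\infty((1/4,4))$ such that $\sum_N\psi(n/N)=1$ for $n\geq1$, and define $h_N$ by $\widehat{h_N}(n)=\psi(n/N)\,\widehat h(n)$. Let $\cD_N$ be the family of the dyadic subintervals of $[-1,1]$ of length $N^{-1/2}$. Fix $\chi$ in $C_c^\infty((-1,1))$ whose integer translates add up to $1$, and set $\chi_I(t):=\chi((t-c_I)/|I|)$, where $c_I$ is the centre of $I$. We denote by $K_N(h)$ the least constant $K$ such that
\begin{equation}\label{f: K}
\sum_{I\in\cD_N,\ I\subset Q}[\chi_I\,h_N\,g]_p^p\leq K^p\,[g]_p^p
\end{equation}
whenever $L\leq N$, $Q$ is in $\cD_L$, and $\widehat g$ is supported in $L$ consecutive integers. For $L=N$ this is a Fourier multiplier condition on arcs of length $N^{-1/2}$. For $L=1$ it is a summability condition on wave packet coefficients, of the kind introduced by A.~C\'ordoba and C.~Fefferman \cite{CF}.

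\begin{theorem*}
Suppose that $H$ is a periodic Jacobi operator and that $p$ is in $[1,2)$.
\begin{enumerate}
\item[(i)] Let $m$ be in $\cH_p$. Then $m(H)$ is bounded on $L^p(\cT)$ if at each regular point some localisation $h$ of $m$ satisfies
\begin{equation}\label{f: Besov}
\sum_N N^{3\de/2}\,\|h_N\|_{L^{1/\de}(\BT)}<\infty.
\end{equation}
At nondegenerate points, \eqref{f: Besov} may be replaced by the condition that $K_N(h)=O(N^{-\vep})$ for some $\vep>0$.
\item[(ii)] If $p>1$, $m$ is in $\cH_p$ and $m(H)$ is bounded on $L^p(\cT)$, then $K_N(h)=O(N^{\vep})$ for every $\vep>0$ and every localisation $h$ of $m$ at a nondegenerate point.
\item[(iii)] If there is a nondegenerate point, then there is $m$ in $\cH_p$, with H\"older continuous boundary values of order $3\de/2$, such that $m(H)\One_o$ is not in $L^p(\cT)$.
\end{enumerate}
\end{theorem*}

\begin{corollary*}
Suppose that $H$ is an anisotropic walk. Then every point of $\partial\si_p$ is regular, and all but finitely many are nondegenerate. H\"older continuity of order $s$ of the boundary values of $m\in\cH_p$ guarantees that $m(H)$ is bounded on $L^p(\cT)$ if and only if $s>3\de/2$. In particular, the Fourier multiplier condition of \cite{CMW} is not sufficient.
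\end{corollary*}

Thus the critical order jumps from $\de$ to $3\de/2$ under any anisotropic perturbation of the weights. The reason is that, for $z$ on $\partial\si_p$, the function $|(z-H)^{-1}\One_o|^p$ is essentially a Markov measure on geodesics, with edge frequencies $\nu$. Where $\nu$ varies, a typical geodesic of length $N$ determines $z$ to within $N^{-1/2}$, so that different arcs of that length act on different parts of the tree.

Unlike that of \cite{CMW}, our characterisation is not exact. It loses $\vep$ derivatives, it applies only at nondegenerate points, and holomorphy of $m$ is assumed throughout.

Section~\ref{s: background} describes $\si_p$ and factors the resolvent through weighted shifts. This factorisation takes the place of the passage to the group $NA$ in \cite{CMW} and in the earlier work of A.D.~Ionescu \cite{I}. Section~\ref{s: shifts} contains general estimates for families of weighted shifts, and the theorem is deduced in Section~\ref{s: main}.

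The letters $c$ and $C$ stand for positive constants, which may change from line to line. We write $\|\cdot\|_q$ both for $L^q$ norms and for operator norms on $L^q$. The bilinear pairing on $\cT$ is $\langle\cdot,\cdot\rangle$, and $A^T$ is the transpose of $A$.

\section{Background material and preliminary results}\label{s: background}

Let $E$ be the set of oriented edges of $\cG$. Write $e\to e'$ if $e'$ starts where $e$ ends and is not the reverse of $e$. For $\xi$ in $\BR^E$, let $B(\xi)$ be the matrix whose $(e,e')$ entry is $\exp\xi_{e'}$ if $e\to e'$, and $0$ otherwise. Under our assumptions on $\cG$ this nonbacktracking matrix is well known to be irreducible. Denote by $\ee^{P(\xi)}$ its Perron--Frobenius eigenvalue, and by $\phi(\xi)$ a positive right eigenvector, depending analytically on $\xi$. The function $P$ is real analytic and convex, and $\nabla P$ is a probability vector with positive entries. Moreover,
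\begin{equation}\label{f: strict}
P(s\xi)<s\,P(\xi)\qquad\forall s>1.
\end{equation}
Indeed, $\ee^{-P(\xi)}B(\xi)$ is diagonally similar to a stochastic matrix. Raising the entries of the latter to the power $s$ gives an irreducible substochastic matrix in which some row has sum less than $1$.

Fix an end of $\cT$. Each vertex $x$ has a parent $x^-$, its neighbour in the direction of that end. We count $x$ among its own ancestors and descendants. The \emph{level} of $o$ is $0$, and the level of $x$ exceeds that of $x^-$ by $1$. Let $e(x)$ be the image in $E$ of the edge $(x^-,x)$. For $\xi$ in $\BC^E$ define the weighted shift
$$
S(\xi)f(x):=\exp(\xi_{e(x)})\,f(x^-).
$$
The children of $y$ correspond to the edges $e'$ with $e(y)\to e'$. Hence, for $q$ in $[1,\infty)$,
\begin{equation}\label{f: shift}
\|S(\xi)^nf\|_q^q=\sum_y|f(y)|^q\,\big(B(q\Re\xi)^n\One\big)_{e(y)}\asymp\ee^{nP(q\Re\xi)}\,\|f\|_q^q,
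\end{equation}
uniformly in $n$ and locally uniformly in $\xi$. Note also that $\|S(\xi)^n\|_q=\sup_y\|S(\xi)^n\One_y\|_q$ is a nonincreasing function of $q$ in $[1,\infty]$.

Set $G_z:=(z-H)^{-1}$. Given $e$ in $E$, delete a lift of $e$ from $\cT$ and restrict $H$ to the component of its final vertex. Let $\gamma_e(z)$ be the diagonal entry, at that vertex, of the resolvent of this restriction, and set $\zeta_e:=a_e\gamma_e$. We use the following known facts (see \cite{ABS}, especially Section~6). The set $\si_2$ has finitely many components. The functions $\gamma_e$ are algebraic, and meromorphic off $\si_2$. If $b_e$ denotes the value of $b$ at the final vertex of $e$, then
\begin{equation}\label{f: recursion}
\frac1{\gamma_e}=z-b_e-\sum_{e\to e'}a_{e'}\zeta_{e'},\qquad
\frac1{G_z(o,o)}=z-b_o-\sum_{e\text{ issuing from }o}a_e\zeta_e.
\end{equation}
Finally, if the geodesic from $o$ to $x$ projects onto $e_1,\dots,e_n$, then
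\begin{equation}\label{f: product}
G_z(o,x)=G_z(o,o)\,\zeta_{e_1}(z)\cdots\zeta_{e_n}(z).
\end{equation}

Let $\cO$ be the set obtained from $\BC\setminus\si_2$ by removing the finitely many poles of the functions $\gamma_e$. By \eqref{f: recursion}, neither $\gamma_e$ nor $G_z(o,o)$ vanishes on $\cO$. For $z$ in $\cO$, let $\Gamma_z$ be the operator of multiplication by $\gamma_{e(x)}(z)$, and set
$$
S_z:=S(\log\zeta(z)),\qquad \Phi_q(z):=P(q\log|\zeta(z)|).
$$
Then
\begin{equation}\label{f: LU}
z-H=(1-S_z^T)\,\Gamma_z^{-1}\,(1-S_z).
\end{equation}
This is Gaussian elimination: both sides have the entries $-a_{xy}$ off the diagonal, and the diagonal entries agree by \eqref{f: recursion}.

By \eqref{f: shift} and \eqref{f: product}, $G_z\One_o$ is not in $L^q(\cT)$ when $\Phi_q(z)\geq0$. In particular, $\Phi_2<0$ on $\cO$ (cf.~\cite{AFH}). Therefore $\|(S_z^T)^n\|_p=\|S_z^n\|_{p'}\leq\|S_z^n\|_2$ decays exponentially, and
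$$
R_z:=\Gamma_z\,(1-S_z^T)^{-1}
$$
is a holomorphic function on $\cO$ with values in the operators bounded on both $L^p(\cT)$ and $L^2(\cT)$. Since $G_z=(1-S_z)^{-1}R_z$, we conclude that
\begin{equation}\label{f: spectrum}
\si_p\cap\cO=\{\Phi_p\geq0\},\qquad \|G_z\|_p\leq C\,|\Phi_p(z)|^{-1}\quad\text{if }\Phi_p(z)<0,
\end{equation}
with $C$ uniform on compact subsets of $\cO$. Also, $\si_2\subset\si_p$, by duality and interpolation.

We say that a point of $\partial\si_p$ is \emph{regular} if it lies in $\cO$ and $\nabla\Phi_p$ does not vanish there, and \emph{singular} otherwise. At regular points we set $\nu:=(\nabla P)(p\log|\zeta|)$.

\begin{lemma}\label{l: singular}
There are finitely many singular points.
\end{lemma}

\begin{proof}
Let $\lambda$ be in $\partial\si_p$, and choose nonreal points $z_k$ outside $\si_p$ that tend to $\lambda$. Suppose that all the sequences $\gamma_e(z_k)$ are bounded. Then so are their reciprocals, by \eqref{f: recursion}. Since $\Phi_p(z_k)<0$, \eqref{f: strict} and compactness give $\Phi_2(z_k)\leq-c$. By \eqref{f: LU}, $\|G_{z_k}\|_2$ is bounded, so $\lambda$ is not in $\si_2$. An algebraic function is locally bounded off a finite set. Hence $\partial\si_p\setminus\cO$ is finite.

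The function $\Phi_p$ is definable in the real exponential field, which is o-minimal \cite{W}. Suppose that $\cO$ contains infinitely many singular points. By $C^2$ cell decomposition \cite[Chapter~7]{D}, there is then a $C^2$ arc of singular points on one side of which $\Phi_p<0$. But $\Phi_p$ vanishes on the arc, and it is subharmonic, being a convex function of harmonic functions. By Hopf's lemma $\nabla\Phi_p\neq0$ on the arc, a contradiction.
\end{proof}

\begin{lemma}\label{l: walks}
A walk has no singular points. If it is anisotropic, then all but finitely many points of $\partial\si_p$ are nondegenerate.
\end{lemma}

\begin{proof}
By symmetry, $\zeta_e$ does not depend on the orientation of $e$. Since $n\mapsto G_z(o,os_j^n)$ is square summable, $|\zeta_e|<1$ on $\cO$. Hence $\cO=\BC\setminus\si_2$, and $\partial\si_p\subset\cO$ by the previous proof. With $u:=1/G_z(o,o)$, formulae \eqref{f: recursion} become
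$$
u=a_e\,(\zeta_e^{-1}-\zeta_e),\qquad z=u+\sum_ea_e\zeta_e.
$$
The first gives
$$
\frac{\zeta_e'}{\zeta_e}=-\frac{u'}u\,\frac{1-\zeta_e^2}{1+\zeta_e^2},
$$
and then the second shows that $u'\neq0$. The last fraction has positive real part. Therefore $2\,\partial_z\Phi_p=p\sum_e\nu_e\,\zeta_e'/\zeta_e$ does not vanish.

Set $x_e:=|\zeta_e|^p$. The Perron--Frobenius eigenvector has entries $(\ee^P+x_e)^{-1}$, where $P$ is determined by $\sum_ex_e/(\ee^P+x_e)=1$. Thus, on $\partial\si_p$ we have $\sum_ex_e/(1+x_e)=1$, and $\nu_e$ is proportional to $x_e/(1+x_e)^2$. Both $x/(1+x)$ and $x/(1+x)^2$ are increasing on $(0,1)$, so $\nu$ determines all the $x_e$. If $\nu$ is constant on an arc, then so is each $|\zeta_e|$. Hence, for every $e$, the function $u$ maps that arc into an ellipse with foci $\pm2ia_e$. These ellipses must coincide, and the walk is isotropic. Otherwise the derivative of $\nu$ has finitely many zeros on the compact analytic curve $\partial\si_p$.
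\end{proof}

Next we introduce the natural parameter. Near a regular point $z(0)$, choose a conformal map $w\mapsto z(w)$ that takes the real axis to $\partial\si_p$ and the upper half plane to the complement of $\si_p$. Write
$$
\log\zeta(z(w))=\rho(w)+i\theta(w),
$$
where $\rho$ and $\theta$ are holomorphic, and real on the real axis. For real $t$ we have $P(p\rho(t))=0$, and the derivative of $\Phi_p(z(t+iv))$ at $v=0$ is $-p\,\nu(t)\cdot\theta'(t)$. Hence $\nu\cdot\theta'>0$, and after an analytic change of parameter
\begin{equation}\label{f: normal}
P(p\rho(t))=0,\qquad\nu(t)\cdot\rho'(t)=0,\qquad\nu(t)\cdot\theta'(t)=1.
\end{equation}
Choose $r\leq1/4$ so small that all this holds in a neighbourhood of the disc $|w|\leq4r$, and set $J:=(-r,r)$. If $z(0)$ is nondegenerate, we also choose $r$, and a vector $\kappa$ in $\BR^E$, so that
\begin{equation}\label{f: nondeg}
\nu'(t)\cdot\kappa\geq1\qquad\forall t\in2J.
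\end{equation}
A localisation of $m$ at $z(0)$ is a function $h=\chi_0\cdot(m\circ z)$, where $\chi_0$ is in $C_c^\infty(J)$ and equals $1$ near $0$.

\begin{lemma}\label{l: Cauchy}
Suppose that $m$ is in $\cH_p$. There is a complex measure $\mu$, whose support is compact and avoids the singular points and the interior of $\si_p$, such that $m(\lambda)=\int(z-\lambda)^{-1}\wrt\mu(z)$ on $\si_2$ and in the interior of $\si_p$. On $\partial\si_p$ it is a smooth multiple of $m(z)\wrt z$, and
$$
\int_{\BC\setminus\si_p}\|G_z\|_p\wrt|\mu|(z)<\infty.
$$
\end{lemma}

\begin{proof}
Take a smooth function $\vartheta_0$, compactly supported in the domain of $m$ and equal to $1$ near the singular points. Set $\vartheta:=\vartheta_0-\vartheta_1\,\Phi_p\,\bar\partial\vartheta_0/\bar\partial\Phi_p$, where the cutoff function $\vartheta_1$ equals $1$ near the compact set $\partial\si_p\cap\operatorname{supp}\bar\partial\vartheta_0$ of regular points, and is supported close to it. Then $\bar\partial\vartheta=0$ on $\partial\si_p$. By \eqref{f: spectrum}, $|\bar\partial\vartheta(z)|\,\|G_z\|_p$ is bounded off $\si_p$. Let $F$ equal $m$ on $\si_p$ and $\vartheta m$ elsewhere. By the Cauchy--Pompeiu formula, the distribution $\mu:=-\pi^{-1}\bar\partial F$ has the required properties.
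\end{proof}

To construct elements of $\cH_p$ we use Cauchy integrals. If $\eta$ is compactly supported in $2J$ and H\"older continuous of order $s<1$, then
\begin{equation}\label{f: C}
\cC\eta(\lambda):=\frac1{2\pi i}\int\frac{\eta(t)\,z'(t)}{\lambda-z(t)}\wrt t
\end{equation}
is in $\cH_p$, and its boundary values are H\"older continuous of order $s$, by the Plemelj--Privalov theorem. Clearly $\cC\eta(H)=-(2\pi i)^{-1}\int\eta\,z'\,G_{z(t)}\wrt t$.

\section{General estimates for families of weighted shifts}\label{s: shifts}

The results of this section depend only on \eqref{f: shift} and \eqref{f: normal} and, where indicated, on \eqref{f: nondeg}. For complex $\beta$ set $\bb:=1+|\beta|$ and
$$
U_\beta(w):=S\big(\beta\rho(w)+i\theta(w)\big).
$$
We write $U$ for $U_1$, so that $U(w)=S_{z(w)}$. For $\kappa$ in $\BR^E$, denote by $\kappa_l(x)$ the mean of $\kappa_{e(v)}$ over the $l$ ancestors $v$ of $x$ nearest to $x$. The first two parts of the next lemma say that $t\mapsto U_\beta(t)^n$ oscillates with frequency $n+O(\sqrt n)$.

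\begin{lemma}\label{l: basic}
Suppose that $q$ is in $[1,\infty)$ and that $\Re\beta=p/q$.
\begin{enumerate}
\item[(i)] If $\tau$ is in $2J$ and $|w-\tau|\leq r/\bb$, then
$$
\|\ee^{-inw}\,U_\beta(w)^n\|_q\leq C\exp\big(Cn\bb^2|w-\tau|^2\big).
$$
\item[(ii)] If $\eta$ is in $C_c^\infty(2J)$ and $\|\eta^{(l)}\|_1\leq A\Lambda^l$ for $0\leq l\leq k$, then, for every integer $j$,
$$
\Big\|\int\eta(t)\,\ee^{-ijt}\,U_\beta(t)^n\wrt t\Big\|_q\leq C_kA\,\Big(1+\frac{|n-j|}{\Lambda+\bb\sqrt{n+1}}\Big)^{-k}.
$$
\item[(iii)] If $t$ is in $2J$, $n\geq l\geq1$ and $X=\{x:|\kappa_l(x)-\nu(t)\cdot\kappa|>\lambda\,l^{-1/2}\}$, then
$\|\One_X\,U_\beta(t)^n\|_q\leq C\,\ee^{-\lambda/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $q\Re(\beta\rho(w)+i\theta(w))=p\rho(\tau)+\Delta$, where
$$
\Delta=q\Re\big[(\beta\rho'(\tau)+i\theta'(\tau))(w-\tau)\big]+O\big(\bb|w-\tau|^2\big)
$$
is bounded. By Taylor's formula and \eqref{f: normal},
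$$
P(p\rho(\tau)+\Delta)=\nu(\tau)\cdot\Delta+O(|\Delta|^2)=-q\Im w+O\big(\bb^2|w-\tau|^2\big).
$$
Thus (i) follows from \eqref{f: shift}. By Cauchy's estimates, the $l$th derivative of $\ee^{-int}U_\beta(t)^n$ has norm at most $C_l\,(\bb\sqrt{n+1})^l$ on $2J$. Integration by parts gives (ii).

Since the powers of $U_\beta(t)$ are bounded, it suffices to prove (iii) for $n=l$. By Chebyshev's inequality and \eqref{f: shift},
$$
\|\One_X\,U_\beta(t)^l\|_q^q\leq C\ee^{-\lambda}\sum_\pm\exp\Big(lP\big(p\rho(t)\pm l^{-1/2}\kappa\big)\mp l^{1/2}\,\nu(t)\cdot\kappa\Big),
$$
and the exponents are bounded, again by Taylor's formula.
\end{proof}

Fix $\widetilde\psi$ in $C_c^\infty((1/8,8))$, equal to $1$ on $[1/5,5]$. For a bounded function $F$ supported in $J$, set
$$
A_N[F]:=\sum_n\widetilde\psi(n/N)\int F(t)\,U(t)^n\wrt t.
$$

\begin{theorem}\label{t: size}
There is a constant $C$ such that $\|A_N[F]\|_p\leq C\,N^{3\de/2}\,\|F\|_{1/\de}$ for all $F$ and $N$.
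\end{theorem}

\begin{proof}
Define $A_N^\beta$ like $A_N$, with $U_\beta$ in place of $U$.

\emph{Step I: an $L^1$ estimate.} Suppose that $\Re\beta=p$, and set $d:=r/(\bb\sqrt N)$. Divide $J$ into $O(1/d)$ intervals $I$ of length at most $d$. By Lemma~\ref{l: basic}~(i) and Cauchy's estimates, for $n\leq8N$ and $t$ in $I$,
$$
U_\beta(t)^n=\ee^{int}\sum_{k\geq0}\Big(\frac{t-c_I}d\Big)^kC_{n,k},\qquad\|C_{n,k}\|_1\leq C.
$$
The inequalities of Schwarz and Bessel give
$$
\|A_N^\beta[F\One_I]\|_1\leq C\sum_k\sum_{n\leq8N}\Big|\int_IF(t)\Big(\frac{t-c_I}d\Big)^k\ee^{int}\wrt t\Big|\leq CN^{1/2}\,\|F\One_I\|_2.
$$
Summing over $I$, we obtain $\|A_N^\beta[F]\|_1\leq C\bb^{1/2}N^{3/4}\|F\|_2$.

\emph{Step II: an $L^2$ estimate.} Suppose that $\Re\beta=p/2$. We use a positivity argument from the theory of smooth operators of T.~Kato \cite{K}. Let $D_t$ be multiplication by $\phi_{e(x)}(p\rho(t))^{1/2}$. The eigenvector equation says that $V_t:=D_tU_\beta(t)D_t^{-1}$ is an isometry of $L^2(\cT)$. The operators $D_t^{\pm1}$ are linear combinations of the projections onto the finitely many sets $\{x:e(x)=e\}$, with coefficients smooth in $t$. Hence Lemma~\ref{l: basic}~(ii) gives
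$$
\Big\|\int\eta(t)\,V_t^n\wrt t\Big\|_2\leq C\bb^4\,(n+1)^{-2},
$$
where $\eta\geq0$ is a fixed function in $C_c^\infty(2J)$ equal to $1$ on $J$. Set $X_t:=\ee^{-1/N}V_t$ and $Z_t:=(1-X_t)^{-1}$. Then
$$
Z_t+Z_t^*-1=Z_t^*\,(1-X_t^*X_t)\,Z_t=Z_t\,(1-X_tX_t^*)\,Z_t^*,
$$
and both middle factors are at least $c/N$. Integrating against $\eta$, we find that
$$
\int_J\big(\|Z_tf\|_2^2+\|Z_t^*f\|_2^2\big)\wrt t\leq C\bb^4N\,\|f\|_2^2.
$$
By Schwarz's inequality, the operator
$$
\int F(t)\,Z_t^2\wrt t=\sum_n(n+1)\,\ee^{-n/N}\int F(t)\,V_t^n\wrt t
$$
has norm at most $C\bb^4N\|F\|_\infty$. Conjugation by the function equal to $\ee^{ijs}$ on level $j$ multiplies the $n$th term by $\ee^{ins}$, and preserves the norm. The sequence $\widetilde\psi(n/N)\,\ee^{n/N}/(n+1)$ is the Fourier transform of a measure on $\BT$ of norm $O(1/N)$. We integrate against this measure, and absorb the coefficients of $D_t^{\pm1}$ into $F$. This gives $\|A_N^\beta[F]\|_2\leq C\bb^4\|F\|_\infty$.

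\emph{Step III: conclusion.} If $p=1$, then Step~I is the required estimate. Otherwise normalise $\|F\|_{1/\de}=1$, and set $F_\beta:=\operatorname{sgn}F\,|F|^{(\beta/p-1/2)/\de}$. Then $F_1=F$, $\|F_\beta\|_2=1$ if $\Re\beta=p$, and $\|F_\beta\|_\infty=1$ if $\Re\beta=p/2$. Apply Stein's interpolation theorem to $A_N^\beta[F_\beta]$. Since $1=(1-2\de)\,p/2+2\de\,p$, the bound at $\beta=1$ is $C(N^{3/4})^{2\de}$.
\end{proof}

For the rest of this section we assume \eqref{f: nondeg}. Fix $\vep$ in $(0,1/4)$, let $N$ be large, and set $N_0:=N/64$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$. A scale $L$ is \emph{admissible} if $N^\vep/4<L\leq N_0$. An interval $Q$ in $\cD_L$ is admissible if $L$ is admissible and $3Q$ meets $J$; then $5Q\subset2J$. For such $Q$, we say that a vertex $x$ is \emph{$Q$-typical} if
$$
|\kappa_L(x)-\nu(c_Q)\cdot\kappa|\leq N^\vep L^{-1/2},
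$$
and we denote by $T_Q$ the set of these vertices. At the smallest admissible scale $T_Q=\cT$. By \eqref{f: nondeg} and Lemma~\ref{l: basic}~(iii), respectively:
\begin{enumerate}
\item[(a)] each vertex lies in at most $CN^\vep$ of the sets $T_Q$ of a given scale;
\item[(b)] if $Q$ is in $\cD_L$, $t$ is in $3Q$ and $n\geq L$, then $\|\One_{\cT\setminus T_Q}\,U_{p/q}(t)^n\|_q$ is negligible.
\end{enumerate}

\begin{theorem}\label{t: packets}
Suppose that \eqref{f: nondeg} holds and that $\|h\|_{L^\infty(\BT)}\leq1$. Then
$$
\|A_N[\eta\,h_N]\|_p\leq C\,\big(N^{3\vep}K_N(h)+N^{-1}\big),
$$
uniformly for $\eta$ in bounded subsets of $C_c^\infty(J)$.
\end{theorem}

\begin{proof}
We may assume that $N$ is large. Write $K:=K_N(h)$, and $A_I:=A_N[\eta\chi_Ih_N]$ for those $I$ in $\cD_N$ such that $2I$ meets $J$. All functions $f$ below satisfy $\|f\|_p\leq1$.

\emph{Step I: a stopping time decomposition.} Suppose that $I\subset Q\in\cD_{N_0}$. By (b), $A_If$ is supported in $T_Q$, up to a negligible error. Hence, by (a),
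$$
\|A_N[\eta h_N]f\|_p^p\leq CN^\vep\sum_I\|A_If\|_p^p+\text{negligible}.
$$
For admissible $Q$, let $F_Q'$ be the intersection of the sets $T_{Q'}$ over all admissible $Q'\supsetneq Q$. Set $F_Q:=F_Q'$ if $Q$ is in $\cD_{N_0}$, and $F_Q:=F_Q'\setminus T_Q$ otherwise. For each $I$, the $O(\log N)$ sets $F_Q$ with $Q\supset I$ form a partition of $\cT$. At the smallest scale $F_Q$ is empty. At the other scales $F_Q\subset T_{Q'}$, where $Q'$ is the dyadic parent of $Q$. Thus each vertex lies in at most $CN^\vep$ sets $F_Q$ of each scale. It therefore suffices to prove that
\begin{equation}\label{f: goal}
\sum_{I\subset Q}\|A_If\|_p^p\leq CK^p\,\|f\|_p^p+\text{negligible}
\end{equation}
for every admissible $Q$ in $\cD_L$ and every $f$ supported in $F_Q$. Indeed, the losses in this reduction amount to a factor $CN^{2\vep}(\log N)^p$ in the $p$th power of the norm.

\emph{Step II: reduction to one slab.} By the $k$th slab we mean the set of vertices with level in $[kL,(k+1)L)$. Let $f_k$ be the restriction of $f$ to this slab. We claim that
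\begin{equation}\label{f: slabs}
\|A_If\|_p^p\leq C\sum_k\|A_If_k\|_p^p+\text{negligible}.
\end{equation}
If $L=N_0$, then the supports of the functions $A_If_k$ have bounded overlap, and the claim is clear. Suppose that $L<N_0$. Let $X_k$ be the set of the vertices that have an ancestor in $F_Q$ in the $k$th slab, and all of whose ancestors in the slabs $k+2,k+3,\dots$ are $Q$-typical. Since $F_Q$ and $T_Q$ are disjoint, $X_k$ and $X_{k'}$ are disjoint when $|k-k'|\geq2$.

A descending path from the support of $f_k$ to a vertex outside $X_k$ must visit $\cT\setminus T_Q$ after at least $L$ steps. Hence $\sum_k\One_{\cT\setminus X_k}|A_If_k|$ is pointwise dominated by
$$
C\sum_{n\leq8N}\ \sum_{l=L}^n\ \int_{2I}S(\rho(t))^{n-l}\,\One_{\cT\setminus T_Q}\,S(\rho(t))^l\,|f|\wrt t.
$$
This has negligible norm by (b), because $S(\rho(t))^l|f|=|U(t)^lf|$. The claim follows. It remains to prove \eqref{f: goal}, with no error term, for $f$ supported in one slab.

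\emph{Step III: analysis of one slab.} Renumber the levels so that $f=\sum_{j=1}^Lf^j$, with $f^j$ supported in level $-j$. Then $A_If$ is supported in the levels $0\leq n\leq8N$, and its restriction to level $n$ is
$$
\sum_j\widetilde\psi\Big(\frac{n+j}N\Big)\int\eta\,\chi_I\,h_N\,U(t)^n\,U(t)^jf^j\wrt t.
$$
Write $\widetilde\psi$ as a Fourier integral. The resulting exponentials split into unimodular factors that depend only on $n$ or only on $j$. By Minkowski's inequality we may therefore omit $\widetilde\psi$. By Lemma~\ref{l: basic}~(i) and Cauchy's estimates, on $2I$ we have
$$
U(t)^n=\ee^{int}\sum_{k\geq0}\Big(\frac{t-c_I}{2|I|}\Big)^kC^I_{n,k},\qquad
U(t)^j=\ee^{ijt}\sum_{l\geq0}\Big(\frac{t-c_Q}{2|Q|}\Big)^lD_{j,l},
$$
where $\|C^I_{n,k}\|_p\leq C2^{-k}$ and $\|D_{j,l}\|_p\leq C2^{-l}$. The operators $D_{j,l}$ do not depend on $I$, and they map level $-j$ to level $0$. For $v$ in level $0$ set
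$$
g_{v,l}(t):=\sum_{j=1}^LD_{j,l}f^j(v)\,\ee^{ijt},\qquad
\eta^I_{k,l}(t):=\eta(t)\Big(\frac{t-c_I}{2|I|}\Big)^k\Big(\frac{t-c_Q}{2|Q|}\Big)^l.
$$
On $3I$ the derivative of order $s$ of $\eta^I_{k,l}$ is $O(|I|^{-s})$, uniformly in $k$ and $l$. Thus $\eta^I_{k,l}$ agrees on $2I$ with a function $\eta'$ such that $[\eta']_1\leq C$. Consequently, the contribution of the pair $(k,l)$ to $\big(\sum_{I\subset Q}\|A_If\|_p^p\big)^{1/p}$ is at most
$$
\begin{aligned}
C2^{-k}\Big(\sum_v\sum_{I\subset Q}[\eta^I_{k,l}\,\chi_I\,h_N\,g_{v,l}]_p^p\Big)^{1/p}
&\leq C2^{-k}K\Big(\sum_v[g_{v,l}]_p^p\Big)^{1/p}\\
&\leq C2^{-k-l}K\,\|f\|_p,
\end{aligned}
$$
by \eqref{f: K}. Summation over $k$ and $l$ completes the proof.
\end{proof}

\section{$L^p$ spectral multipliers on a periodic tree}\label{s: main}

We now prove in turn the three parts of the theorem stated in the introduction.

\begin{theorem}\label{t: sufficient}
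Suppose that $m$ is in $\cH_p$, and that at each regular point it has a localisation $h$ such that either \eqref{f: Besov} holds, or the point is nondegenerate and $K_N(h)$ decays like a negative power of $N$. Then $m(H)$ is bounded on $L^p(\cT)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l: Cauchy} and a partition of unity, $m(H)$ is the sum of an operator bounded on $L^p(\cT)$ and finitely many operators
$$
\int\eta_0(t)\,h(t)\,(1-U(t))^{-1}R_{z(t)}\wrt t,
$$
with $\eta_0$ in $C_c^\infty(J)$ and $h$ as in the statement. Expand $R_{z(t)}=\sum_k(t/2r)^kR_k$, where $R_k$ has norm $O(2^{-k})$ on $L^p(\cT)$ and on $L^2(\cT)$. The functions $\eta=(t/2r)^k\eta_0$ form a bounded subset of $C_c^\infty(J)$. So it suffices to bound, uniformly for these $\eta$, the operator
$$
\int\eta\,h\,(1-U(t))^{-1}\wrt t=\sum_{j\in\BZ}\ \sum_{n\geq0}\widehat h(j)\int\eta(t)\,\ee^{-ijt}\,U(t)^n\wrt t.
$$
The series converges absolutely in the $L^2$ operator norm, because $\Phi_2<0$. Subtracting $\sum_NA_N[\eta h_N]$ multiplies its terms by $1-\sum_N\psi(j/N)\,\widetilde\psi(n/N)$. This factor is bounded, and vanishes unless $|n-j|\geq c\,(n+|j|)$. By Lemma~\ref{l: basic}~(ii), the resulting series converges absolutely in the $L^p$ operator norm. Finally, $\sum_N\|A_N[\eta h_N]\|_p\leq C$, either by Theorem~\ref{t: size}, or by Theorem~\ref{t: packets} with $\vep$ small.
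\end{proof}

\begin{theorem}\label{t: necessary}
Suppose that $p$ is in $(1,2)$, that $m$ is in $\cH_p$ and that $m(H)$ is bounded on $L^p(\cT)$. If $h=\chi_0\cdot(m\circ z)$ is a localisation of $m$ at a nondegenerate point, then $K_N(h)=O(N^\vep)$ for every $\vep>0$.
\end{theorem}

\begin{proof}
We use the terminology introduced before Theorem~\ref{t: packets}. In the first two steps $M$ is any function in $\cH_p$ such that $u:=M(H)\One_o$ is in $L^p(\cT)$.

\emph{Step I: a substitute for the spherical transform.} Extend $\phi(p\rho(t))$ to a holomorphic function $\varphi(w)$ near the closure of $2J$, normalised by $\varphi_{e(o)}=1$. For $j\geq0$ set
$$
Y_w^j(x):=\varphi_{e(x)}(w)\,\overline{U_{p-1}(\bar w)^j\One_o(x)},\qquad
Y_w^-:=\sum_{l\geq1}\big(U(w)^T\big)^l\One_o.
$$
These functions are holomorphic in $w$. Since $p-1=p/p'$, Lemma~\ref{l: basic} applies to $Y_w^j$, after complex conjugation, with $q=p'$. We have $Y^0_w=\One_o$, and the eigenvector equation gives $U(w)^TY_w^{j+1}=Y_w^j$. Hence $Y_w:=Y_w^-+\sum_jY_w^j$ is fixed by $U(w)^T$.

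Let $w=t-iv$, with $t$ in $2J$ and $v>0$ small. Then $\|Y_w^j\|_{p'}\leq C\ee^{-jv/2}$. The norms of the terms of $Y_w^-$ also decay exponentially, as does $\|U(w)^n\|_{p'}$. Therefore the function
$$
\Psi_w:=R_{z(w)}^TY_w=(1-U(w))^{-1}\,\Gamma_{z(w)}Y_w
$$
has exponentially decaying $L^{p'}$ norms on the spheres centred at $o$. By \eqref{f: LU}, $H\Psi_w=z(w)\Psi_w$. On the ancestors of $o$ the function $Y_w$ agrees with $(1-U(w)^T)^{-1}\One_o$, so that $\Psi_w(o)=G_{z(w)}(o,o)\neq0$.

Let $\mu$ be the measure associated to $M$ by Lemma~\ref{l: Cauchy}. For $\lambda$ in its support, the $L^p$ norms of $G_\lambda\One_o$ on spheres are uniformly bounded; near $\partial\si_p$ this follows from \eqref{f: product} and the inequality $\Phi_p\leq0$. Thus we may sum by parts to obtain $(\lambda-z(w))\,\langle G_\lambda\One_o,\Psi_w\rangle=\Psi_w(o)$, and then integrate against $\mu$. The result is
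$$
M(z(w))\,G_{z(w)}(o,o)=\langle u,\Psi_w\rangle=\langle R_{z(w)}u,Y_w\rangle.
$$
Now integrate against a test function and let $v$ tend to $0$. For $\eta$ in $C_c^\infty(J)$ we get
\begin{equation}\label{f: reproducing}
\int\eta(t)\,M(z(t))\wrt t=\sum_{j\in\{-,0,1,2,\dots\}}\int\frac{\eta(t)}{G_{z(t)}(o,o)}\,\langle R_{z(t)}u,Y_t^j\rangle\wrt t.
\end{equation}
To justify the limit, note that by Lemma~\ref{l: basic}~(i) the $l$th derivative of $t\mapsto\ee^{ijt}Y^j_{t-iv}$ is $O(j^{l/2})$, uniformly for small $v\geq0$. Integration by parts shows that the $j$th term is $O(j^{-2})$, uniformly in $v$.

\emph{Step II: wave packet coefficients.} For each $I$ in $\cD_N$, let $\eta_I$ be a function in $C_c^\infty(J)$, supported in $3I$, with $\|\eta_I^{(l)}\|_\infty\leq C_l|I|^{-l}$. We claim that
\begin{equation}\label{f: trace}
\sum_I\ \sum_{N/8\leq n\leq8N}\Big|\int\eta_I(t)\,M(z(t))\,\ee^{int}\wrt t\Big|^p\leq CN^{3\vep}\,\|u\|_p^p.
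\end{equation}
We may assume that $\|u\|_p=1$. Apply \eqref{f: reproducing} with $\eta=\eta_I\,\ee^{int}$. The term containing $Y^-$ is negligible, by integration by parts. So is the sum of the terms with $|j-n|>N^{1/2+\vep}$, by Lemma~\ref{l: basic}~(ii). In the remaining terms $j\geq N_0$, and by (b) we may restrict $Y_t^j$ to $T_{Q(I)}$, where $I\subset Q(I)\in\cD_{N_0}$.

The Taylor expansion of $R_{z(t)}$ shows that $u^*:=\sup_{t\in J}|R_{z(t)}u|$ satisfies $\|u^*\|_p\leq C$. Let $u^*_j$ be the restriction of $u^*$ to level $j$. Since $\|Y^j_t\|_{p'}\leq C$, the integral in \eqref{f: trace} is bounded by
$$
CN^{-1/2}\sum_{|j-n|\leq N^{1/2+\vep}}\|u_j^*\,\One_{T_{Q(I)}}\|_p+\text{negligible}.
$$
By Young's inequality, the sum over $n$ of the $p$th powers is at most $CN^{p\vep}\|u^*\One_{T_{Q(I)}}\|_p^p$, up to a negligible error. Summing over $I$ and using (a), we obtain \eqref{f: trace}.

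\emph{Step III: test functions.} Let $Q$ in $\cD_L$ be admissible. Suppose that $\widehat g$ is supported in $[L,2L)$ and that $[g]_p=1$. Let $\omega_Q$ be a standard smooth bump function, equal to $1$ on $3Q$ and supported in $5Q$, and set $M_0:=\cC(\omega_Qg)$ (see \eqref{f: C}).

The kernel $z'(t)/(z(w)-z(t))$ differs from $1/(w-t)$ by a holomorphic function of both variables. Hence, on $J$, the boundary values of $M_0\circ z$ are the sum of two terms. The first is the projection of $\omega_Qg$ onto the exponentials $\ee^{-i\xi t}$ with $\xi>0$, and the second is a smoothing operator applied to $\omega_Qg$. The Fourier transform of $\omega_Q$ decays rapidly at the scale $L^{1/2}$, and $L>N^\vep/4$. Therefore
\begin{equation}\label{f: boundary}
\sup_J|M_0\circ z-\omega_Qg|\quad\text{is negligible}.
\end{equation}

By \eqref{f: product}, the restriction of $G_{z(w)}\One_o$ to the sphere of radius $n$ about $o$ satisfies the estimates (i) and (ii) of Lemma~\ref{l: basic}, with $q=p$ and the same proof. Thus the $L^p$ norm of $M_0(H)\One_o$ on that sphere is at most
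$$
C\sum_{L\leq j<2L}|\widehat g(j)|\,L^{-1/2}\Big(1+\frac{|n-j|}{\sqrt L+\sqrt{n+1}}\Big)^{-4}.
$$
By Schur's test, $\|M_0(H)\One_o\|_p\leq C$. Take $M:=mM_0$. Since $m(H)$ is bounded, $\|M(H)\One_o\|_p\leq C$. Now \eqref{f: trace} and \eqref{f: boundary} give
\begin{equation}\label{f: almost}
\sum_{I\subset Q}\ \sum_{N/8\leq n\leq8N}\Big|\int\eta_I(t)\,m(z(t))\,g(t)\,\ee^{int}\wrt t\Big|^p\leq CN^{3\vep}.
\end{equation}
This holds trivially if $3Q$ does not meet $J$.

\emph{Step IV: conclusion.} Consider \eqref{f: K} with $L$ admissible and $[g]_p=1$. After multiplying $g$ by a character, we may assume that $\widehat g$ is supported in $[L,2L)$. The Fourier coefficients of $\chi_Ih_Ng$ outside $[N/8,8N]$ then give a negligible contribution. Write $h_N(t)=\int_\BR\Upsilon(s)\,h(t-s/N)\wrt s$, where $\Upsilon$ is a Schwartz function. The part where $|s|>\sqrt N/2$ is negligible. For the other values of $s$, translate the variable $t$ and apply \eqref{f: almost}, with $\eta_I=\chi_0\,\chi_I(\cdot+s/N)$ and with $g(\cdot+s/N)$ in place of $g$. This proves \eqref{f: K} with $K^p=CN^{3\vep}$.

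If $L>N_0$, then we split $g$ into at most $64$ pieces and enlarge $Q$ to an element of $\cD_{N_0}$. If $L\leq N^\vep/4$, then we split $Q$ into at most $N^{\vep/2}$ intervals of the smallest admissible scale. Altogether $K_N(h)^p\leq CN^{4\vep}$, and $\vep$ is arbitrarily small.
\end{proof}

\begin{theorem}\label{t: sharp}
Suppose that there is a nondegenerate point, and set $s:=3\de/2$. Then there is $m$ in $\cH_p$, with H\"older continuous boundary values of order $s$, such that $m(H)\One_o$ is not in $L^p(\cT)$.
\end{theorem}

\begin{proof}
We work near a nondegenerate point. If the conclusion were false, then the closed graph theorem would give
\begin{equation}\label{f: false}
\|\cC\eta(H)\One_o\|_p\leq C\,\|\eta\|_{C^s}
\end{equation}
for all $\eta$ in $C^s(\BR)$ supported in $\overline J$. For a descendant $x$ of $o$ in level $n$, set
$$
k_x(t):=z'(t)\,G_{z(t)}(o,x)=z'(t)\,G_{z(t)}(o,o)\,U(t)^n\One_o(x).
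$$
Then $|k_x'/k_x|\leq C(n+1)$. Choose $\Lambda$ so large that $|k_x(t)/k_x(t')-1|\leq1/2$ whenever $n\leq2N$ and $|t-t'|\leq1/(\Lambda N)$. Fix a nonnegative $\omega\neq0$ in $C_c^\infty((0,1))$ and a finite set $\mathcal N$ of large powers of $4$, and define
$$
\eta(t):=\sum_{N\in\mathcal N}N^{-s}\sum_l\pm\,\omega(\Lambda Nt-l).
$$
Here $l$ runs over the integers such that $[l,l+1]\subset\Lambda NJ$, and the signs are independent and uniformly distributed. Since $0<s<1$, we have $\|\eta\|_{C^s}\leq C$, independently of $\mathcal N$ and of the signs.

Suppose that $N$ is in $\mathcal N$ and that $N\leq n<2N$. We apply Khinchin's inequality, and retain only the terms of scale $N$ in the square function. This gives
\begin{equation}\label{f: Khinchin}
\mathbb E\,|\cC\eta(H)\One_o(x)|^p\geq c\,N^{-sp-p/2}\,\|k_x\|_{L^2(J/2)}^p.
\end{equation}
Let $J_x$ be the set of all $t$ in $J/2$ such that $|\kappa_n(x)-\nu(t)\cdot\kappa|\leq\lambda n^{-1/2}$. By \eqref{f: nondeg}, $|J_x|\leq2\lambda n^{-1/2}$. If $\lambda$ is a sufficiently large constant, then \eqref{f: shift}, Lemma~\ref{l: basic}~(iii) and H\"older's inequality yield
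$$
c\leq\sum_x\int_{J_x}|k_x|^p\wrt t\leq C\,N^{-1/2+p/4}\sum_x\|k_x\|^p_{L^2(J/2)},
$$
where $x$ runs over the descendants of $o$ in level $n$. Summing \eqref{f: Khinchin} over $x$, $n$ and $N$, we find that
$$
\mathbb E\,\|\cC\eta(H)\One_o\|_p^p\geq c\sum_{N\in\mathcal N}N^{3/2-3p/4-sp}=c\,\#\mathcal N.
$$
This contradicts \eqref{f: false}.
\end{proof}

\begin{proof}[Proof of the corollary]
The first assertion is Lemma~\ref{l: walks}. If $h$ is H\"older continuous of order $s$, then $\|h_N\|_\infty=O(N^{-s})$. Thus the second assertion follows from Theorems~\ref{t: sufficient} and~\ref{t: sharp}.

Finally, a trigonometric polynomial $F$ of degree $O(N)$ has multiplier norm at most $CN^{1/2}\|F\|_\infty$ on $L^1(\BZ)$. By interpolation, its multiplier norm on $L^p(\BZ)$ is at most $CN^\de\|F\|_\infty$. Hence every H\"older continuous function of order greater than $\de$ is a Fourier multiplier of $L^p(\BZ)$. This applies, in any smooth parametrisation of $\partial\si_p$, to the boundary values of the function $m$ given by Theorem~\ref{t: sharp}, and yet $m(H)$ is unbounded on $L^p(\cT)$.
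\end{proof}

\end{document}
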